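# Set membership with two bit probes: smaller schemes and a stronger lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s_A(m,n,2)$ be the least number of bits in which every subset of $[m]$ of size at most $n$ can be stored so that membership is decided by two adaptive bit probes. We show that for every fixed $n\ge 6$,
$$s_A(m,n,2)=O\big(m^{1-1/(n-1)}\big)\qquad\text{and}\qquad s_A(m,n,2)=O\big(m^{1-6/(5n+20)}\big).$$
The previous exponent was $1-1/n-O(1/n^2)$. We improve it for $n=7$, for every $n\ge10$ not divisible by $3$, and for every $n\ge 25$. The schemes are explicit. They combine a new way of laying a scheme over a graph with a construction of dense graphs of fixed girth. We also prove that $s_A(m,n,2)=\Omega(m^{1-35/(18n-131)})$ for $n\ge32$. In particular, the known lower bound $\Omega(m^{1-2/(n+3)})$ is not tight for large $n$.

## 1 Introduction

In the static membership problem, a set $S\subseteq[m]$ with $|S|\le n$ is encoded as a bit string, and the question "Is $x$ in $S$?" must be answered by reading few of its bits [3]. We study deterministic schemes that read two bits, where the second location may depend on the first bit. The least possible length of the string is denoted $s_A(m,n,2)$. Throughout, $n$ is fixed and implied constants may depend on it. (The quantum version is now settled up to logarithmic factors [5].)

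Alon and Feige [1] related two-probe schemes to graphs of high girth. Garg and Radhakrishnan [8] expressed the storage problem as an instance of 2-SAT and showed that the exponent of $m$ is $1-\Theta(1/n)$. The best bounds so far are due to Dhamapurkar, Pawar and Radhakrishnan [6]. For $n\geq4$ their upper bound is
$$s_A(m,n,2)=\begin{cases}O(m^{1-1/(n-1)})& n\equiv0\pmod 3,\\ O(m^{1-1/n})& n\equiv1,2\pmod 3,\\ O(m^{6/7})& n=8,9,\end{cases}$$
and the conference version of their paper adds the lower bound $\Omega(m^{1-2/(n+3)})$. Thus, if the true exponent is written as $1-c_n/n$, then $c_n$ was known to lie asymptotically between $1$ and $2$. We move both ends of this interval.

**Theorem 1 (Result 1).** *For $n\ge6$,*
$$s_A(m,n,2)=\begin{cases}O(m^{1-1/(n-1)})&\text{for all such }n,\\ O(m^{1-1/(n-2)})&\text{for }n=9,10,11,\\ O(m^{1-6/(5n+20)})&\text{for all such }n.\end{cases}$$

The third bound is better than the first for $n\ge27$. Table 1 compares these bounds with those of [6].

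There are two ingredients. The scheme of [6] stores $\lfloor 3g/4\rfloor$ elements using a graph of girth $g$. Our first ingredient is a twisted version of that scheme, which stores up to two more elements on the same graph. The second is the following family of graphs.

**Theorem 2 (Result 2).** *For every $j\ge2$ and every prime $q\ge11$ there is an explicit $(q^3+1)$-regular bipartite graph of girth at least $2j$ with $O(q^{4j+3-\lceil j/4\rceil})$ vertices.*

In terms of the degree $d$, these graphs have about $d^{5j/4}$ vertices. The graphs of Lazebnik, Ustimenko and Woldar [11], which are used in [6], have about $d^{3j/2}$. Our bound is the smaller one for $j\ge17$.

The closest earlier result is due to Double Agent [7] (we rely on its statement in [10, Lemma 5]). It gives $(q^3+1)$-regular graphs on $N$ vertices with girth $\frac85\log_{q^3}N-C(q)$. The constant $8/5$ and the degree are theirs, and that constant led us to the unitary group in four variables behind Section 3. In their statement the degree is fixed and the additive term may depend on it. A scheme for fixed $n$ needs fixed girth and growing degree, and Theorem 2 supplies this uniform version. The ring we use comes from Cartwright and Steger [4]. Bounding the girth of a congruence quotient by a size argument goes back to Margulis [13] and Lubotzky, Phillips and Sarnak [12], and over function fields to Morgenstern [14].

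It is natural to ask whether the lower bound of [6], which is tight for $n=3$, is always tight. It is not.

**Theorem 3 (Result 3).** *For $n\ge32$, $\;s_A(m,n,2)=\Omega(m^{1-35/(18n-131)})$.*

This improves on [6] for $n\ge368$. Together the results give
$$6/5-o(1)\le c_n\le 35/18+o(1).$$
We do not determine the right constant. Under the Erdős girth conjecture, the scheme of [6] gives $c_n\ge3/2-o(1)$, and we have not been able to prove a matching lower bound.

## 2 Two-probe adaptive schemes

In this section we prove Theorem 1, assuming Theorem 2. We define the scheme, state a lemma on how many elements it stores, and deduce the bounds. The proof of the lemma comes last.

**Definition 4 ($(G,D)$-scheme).** Let $G$ be a $d$-regular bipartite graph with sides $V_0,V_1$, with $N$ vertices and $M$ edges. Let $D\in\{0,1,2\}$. Fix a prime $p$ with $2d\le p\le4d$, and put $W=\mathbb F_p[X]/(X^{D+1})$. At each vertex $v$, give the incident edges distinct labels $\chi(e,v)\in\mathbb F_p$. The labels are $1,\dots,d$ if $v\in V_0$, and $d+1,\dots,2d$ if $v\in V_1$.

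- **Elements:** The universe is $E(G)\times W$.
- **Edge array:** $A$ has one bit for each pair $(e,f+\mathbb F_p)$, where $f+\mathbb F_p$ is a coset of the constants in $W$.
- **Vertex array:** $B$ has one bit for each pair $(v,f)\in V(G)\times W$.
- **Query:** On input $(e,f)$, where $e=\{v_0,v_1\}$ and $v_i\in V_i$, read $i=A[e,f+\mathbb F_p]$ and return
$$B\big[v_i,\ f/(1-\chi(e,v_i)X)\big].$$
- **Space:** The scheme uses $Mp^D+Np^{D+1}$ bits for $Mp^{D+1}$ elements.

For $D=0$ this is the scheme of [6], and the next lemma is their main lemma. Our proof is different.

**Lemma 5.** *Suppose $G$ has girth at least $g\geq4$, and $n\le\min\{\lfloor3g/4\rfloor+D,\ g-1\}$. Then the $(G,D)$-scheme can store every set of at most $n$ elements.*

Consider a family of regular bipartite graphs of girth at least $g$, one for each large prime $q$. Suppose the degree $d$ is within a constant factor of a fixed power of $q$, and the number of vertices is $O(d^\nu)$. We call this a *$(g,\nu)$-family*.

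The scheme then has $O(d^{\nu+D+2})$ elements and uses $O(1/d)$ bits per element. By Bertrand's postulate we can choose $d=\Theta(m^{1/(\nu+D+2)})$ so that it has at most $m$ elements. Covering $[m]$ by disjoint copies of the scheme gives the following.

**Corollary 6.** *If a $(g,\nu)$-family exists and $n,D$ are as in Lemma 5, then $s_A(m,n,2)=O(m^{1-1/(\nu+D+2)})$.*

*Proof of Theorem 1.* Write $n=3r+D$ with $D\in\{0,1,2\}$.

For $r\ge2$, the graphs of [11] are $q$-regular and bipartite, have girth at least $4r$, and have at most $2q^{3r-3}$ vertices. Here $\nu+D+2=n-1$. The condition $n\le4r-1$ fails only for $n=8$.

Benson's graphs [2] form a $(12,5)$-family. With $D=0$ they settle $n=8$, and with $n=9+D$ they give the second bound.

Theorem 2 with $j=2r$ gives a $(4r,\frac{5r}2+1)$-family. For $n\geq9$ this yields $\nu+D+2=\frac{5n}6+3+\frac D6\le\frac{5n+20}6$. For $n\le8$ the third bound follows from the first. ∎

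| $n$ | $(g,\nu)$ | $D$ | Our exponent | Exponent in [6] |
|---|---|---|---|---|
| $7$ | $(8,3)$ | $1$ | $5/6$ | $6/7$ |
| $10$ | $(12,5)$ | $1$ | $7/8$ | $9/10$ |
| $11$ | $(12,5)$ | $2$ | $8/9$ | $10/11$ |
| $3r+D$, $r\geq4$ | $(4r,3r-3)$ | $1,2$ | $1-\frac1{n-1}$ | $1-\frac1n$ |
| $3r+D\geq27$ | $(4r,\frac{5r}2+1)$ | $0,1,2$ | $1-\frac6{5n+20}$ | $1-\frac1{n-1}$ or $1-\frac1n$ |

*Table 1: The new upper bounds.*

*Preliminaries.* We call the locations of $A$ *edge cells* and those of $B$ *vertex cells*. Each cell lies over an edge or a vertex of $G$, and we identify it with the set of elements that may probe it. A vertex cell over $v$ contains exactly one element over each edge at $v$. The bit in an edge cell makes it *point* to one end of its edge.

Fix $S$. A *conflict* is a pair of elements in a common vertex cell, one in $S$ and one outside $S$. If the cell lies over $v$, the conflict is *violated* when the edge cells of both elements point to $v$. If no conflict is violated, then $B$ can be filled in correctly.

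Multiplication by $1-\chi(e,v)X$ identifies the copy of $W$ over $v$ with the copy over $e$. Along a subtree of $G$ we may therefore identify all the copies. Vertex cells then become points of $W$, and the edge cells over $e$ become the cosets of a line $L_e$.

**Lemma 7.** *In a subtree with at most $D+1$ edges, the lines $L_e$ are linearly independent.*

*Proof.* The subtree is a star or a path with three edges.

For a star, work over the centre. The lines are spanned by series $1/(1-\chi X)$ with distinct $\chi$, and these form a Vandermonde system.

For a path $e',e,e''$ we have $D=2$, and we work over $e=\{v_0,v_1\}$. Here $L_e$ consists of the constants. Modulo constants, the other two lines are spanned by $X+\chi(e',v_0)X^2$ and $X+\chi(e'',v_1)X^2$. These are independent because the two sides use different labels. ∎

*Proof of Lemma 5.* Suppose $S$ cannot be stored. Let $\mathcal C$ be a minimal set of conflicts that cannot all be avoided. By minimality, every edge cell occurring in $\mathcal C$ takes part in a conflict of $\mathcal C$ at each end of its edge. The edges under these cells form a connected subgraph $H$ of minimum degree at least $2$. It is not a cycle, since we could then direct all cells around the cycle.

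Call a vertex cell *active* if it contains a conflict of $\mathcal C$. Let $\mu(v)\ge1$ be the number of active cells over $v\in V(H)$. Call $v$ *thin* if $\mu(v)=1$, and *thick* otherwise. Every active cell meets $S$, and every element lies in two vertex cells, so
$$\sum_{v\in V(H)}\mu(v)\le 2|S|\le 2n.\tag{1}$$

*Step 1: $H$ consists of three internally disjoint paths between two vertices.*

Suppose $|V(H)|\ge2|S|$. Then all vertices are thin, and both vertex cells of each element of $S$ are active. An edge cell occurring in $\mathcal C$ has one element in an active cell at each end. If either of these elements is in $S$, the two must coincide. Point the edge cell to $V_0$ in that case, and to $V_1$ otherwise. This avoids all of $\mathcal C$, a contradiction. Hence $|V(H)|\le2n-1\le2g-3$.

Two cycles with at most one common vertex would need $2g-1$ vertices, so $H$ is 2-connected. A cycle with two ears added is planar and has four faces. It therefore has at least $2g$ edges and at least $2g-2$ vertices. So $H$ is a cycle with exactly one ear.

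Let $P_1,P_2,P_3$ be the three paths, let $u,v$ be their ends, and let $\ell_i$ be their lengths. Put $\ell=\ell_1+\ell_2+\ell_3$. Then $\ell\ge3g/2$ and $|V(H)|=\ell-1$.

No $P_i$ consists entirely of thick vertices. Otherwise the sum in (1) would be at least $\ell+\ell_i\ge2g$.

*Step 2: $u$ is thick, and the component $T$ of $u$ among the thick vertices satisfies $\sum_{w\in T}(\mu(w)-1)\ge D+1$.*

If $u$ is thin, put $T=\{u\}$. In either case $T$ is a tree that misses $v$. Let $e_i$ be the edge by which $P_i$ leaves $T$. It has a thin end, so exactly one edge cell $\alpha_i$ over $e_i$ occurs in $\mathcal C$.

Fix $i\ne j$, and consider the path from $e_i$ through $u$ to $e_j$. A *chain* is a sequence of edge cells over successive edges of this path, starting at $\alpha_i$, in which neighbouring cells are joined by a conflict of $\mathcal C$. We claim that some chain reaches $\alpha_j$.

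Suppose not. On this path, direct the cells reached by chains along the path towards $e_j$, and direct the other cells the opposite way. Then $\alpha_i$ and $\alpha_j$ both point into $T$. Direct the rest of $P_i$ and $P_j$ from $v$ towards $T$, and direct the third path from $u$ to $v$. This avoids all of $\mathcal C$, which proves the claim.

Let $z_{ij}$ be the active cell over $u$ used by a chain from $\alpha_i$ to $\alpha_j$. The cells $z_{12},z_{13},z_{23}$ cannot all be equal, because three elements cannot differ pairwise in membership of $S$. So $u$ is thick.

Let $t_i$ be the number of edges of $P_i$ from $u$ up to and including $e_i$, and let $U_i$ be the sum of their lines. Then $|T|=t_1+t_2+t_3-2$. Following the chains from the cells $\alpha_i$ gives
$$z_{12}-z_{13}\in U_1,\qquad z_{12}-z_{23}\in U_2,\qquad z_{13}-z_{23}\in U_3.$$

- If, say, $z_{12}=z_{13}\ne z_{23}$, then $U_2\cap U_3\neq0$. By Lemma 7, $t_2+t_3\ge D+2$, so $|T|\ge D+1$.
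- If the three cells are distinct, then the sum $U_1+U_2+U_3$ is not direct. By Lemma 7, $|T|\ge D$, and moreover $\mu(u)\ge3$.

Both cases give Step 2.

The same argument applies at $v$, and the two components are disjoint. Now (1) gives
$$2n\ge(\ell-1)+2(D+1)\ge3g/2+2D+1,$$
contrary to $n\le\lfloor3g/4\rfloor+D$. ∎

## 3 Explicit construction of graphs

In this section we prove Theorem 2. We build a small base graph whose edges are factorizations of a central element in a skew polynomial ring. The required graph is a cover of it.

*Preliminaries.* Let $R=\mathbb F_{q^4}[\tau,\tau^{-1}]$, with $\tau z=z^q\tau$ for $z\in\mathbb F_{q^4}$, and put $t=\tau^4$. We use the following standard facts (see [9]).

The ring $R$ is a left and right principal ideal domain. Its units are the nonzero monomials and its centre is $\mathbb F_q[t^{\pm1}]$. For $f\ne0$, let $\operatorname{ord}f$ and $\deg f$ be the lowest and highest exponents of $\tau$ in $f$, and put $w(f)=\deg f-\operatorname{ord}f$. Then $\dim_{\mathbb F_q}R/fR=4w(f)$.

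The rule $(z\tau^i)^*=\tau^{-i}z$ defines an involution that reverses products. The maps $\operatorname{ord}$, $\deg$ and $*$ extend to the skew field of fractions, where $\deg f=-\operatorname{ord}f^*$.

The reduced norm $\operatorname{Nrd}f\in\mathbb F_q[t^{\pm1}]$ is the determinant of left multiplication by $f$ in the right $\mathbb F_{q^4}[t^{\pm1}]$-basis $1,\tau,\tau^2,\tau^3$. It is multiplicative, and it is the fourth power map on the centre. Its lowest and highest exponents in $t$ are $\operatorname{ord}f$ and $\deg f$.

Choose $\theta\in\mathbb F_{q^2}$ with $\theta^{q+1}=1$ and $\theta^8\ne1$, and put
$$\pi=t+t^{-1}-\theta^4-\theta^{-4}.$$
This is an irreducible element of the centre, with residue field $\mathbb F_{q^2}$. The quotient $R/\pi R$ is a central simple algebra of dimension $16$ over $\mathbb F_{q^2}$, and hence a matrix algebra.

The involution acts nontrivially on $\mathbb F_{q^2}$. All nondegenerate Hermitian forms of a given dimension over a finite field are equivalent. So we may identify $R/\pi R$ with the $4\times4$ matrices over $\mathbb F_{q^2}$ in such a way that $*$ is the conjugate transpose. Write $\bar f$ for the matrix of $f$, acting on $V=\mathbb F_{q^2}^4$.

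The map $fR\mapsto\operatorname{im}\bar f$ is a bijection between the right ideals containing $\pi$ and the subspaces of $V$. Comparing the dimensions of $R/fR$ and $R/(fR+\pi R)$ shows that
$$w(f)\ge2\operatorname{corank}\bar f,\quad\text{with equality if and only if }\pi\in fR.\tag{2}$$
Since $\pi$ is central and $w(\pi)=8$, it follows that
$$ff'=\pi\quad\Longrightarrow\quad f'f=\pi\ \text{ and }\ \ker\bar f=\operatorname{im}\bar f'.\tag{3}$$

**Definition 8 (Base graph).** Let
$$\mathcal H=\{h\in R: h^*=h,\ w(h)=2,\ \pi\in hR\},\qquad \mathcal G=\{1+g_1\tau+g_2\tau^2: g_1,g_2\in\mathbb F_{q^4},\ g_2\ne0\}.$$
The base graph is a bipartite multigraph with a copy of $\mathcal H$ on each side. For each $g\in\mathcal G$ satisfying
$$g^*hgh'=\pi,$$
it has an edge labelled $g$ from $h$ on the left to $h'$ on the right.

The set $\mathcal H$ is not empty, since it contains $\tau+\tau^{-1}-\theta-\theta^{-1}$.

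For $h\in\mathcal H$, the Hermitian form $x^*\bar hy$ on $V$ has rank $3$ by (2). Modulo its radical it has $q^3+1$ isotropic points, and no two distinct ones are orthogonal. Call their orthogonal complements the *tangent hyperplanes* of $h$. These are exactly the hyperplanes on which the form has rank $1$.

**Lemma 9.** *The edges at a left vertex $h$ correspond bijectively to its tangent hyperplanes, by $g\mapsto\operatorname{im}\bar g$. The same holds at a right vertex, by $g\mapsto\operatorname{im}\bar g^*$.*

*Proof.* For an edge, (2) and (3) show that $\bar g$ has rank $3$ and $\bar g^*\bar h\bar g$ has rank $1$. So $\operatorname{im}\bar g$ is tangent.

Conversely, the right ideal belonging to a tangent hyperplane has a unique generator $g\in\mathcal G$. The element $g^*hg$ has width $6$ and corank $3$. By (2) there is a unique $h'$ with $g^*hgh'=\pi$, and $h'\in\mathcal H$.

By (3), the edge relation is equivalent to $gh'g^*h=\pi$. So the same argument applies on the right. ∎

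Consider a closed walk $h_0,h_1,\dots,h_{2r}=h_0$ that starts on the left, with $r\geq1$ and with consecutive edges distinct. Let $g_1,\dots,g_{2r}$ be its labels, and put
$$\gamma=g_1g_2^{-1}g_3g_4^{-1}\cdots g_{2r-1}g_{2r}^{-1}.$$

**Lemma 10.** *We have $\gamma\ne1$ and $\operatorname{ord}(\gamma-1)\le r$.*

*Proof.* Put $f_i=g_i$ for odd $i$, and $f_i=g_i^*$ for even $i$. Then $f_i^*h_{i-1}f_ih_i=\pi$ for every $i$. For even $i$ this says that $h_{i-1}f_ih_i=\pi g_i^{-1}$. Hence
$$Y:=f_1h_1f_2h_2\cdots f_{2r}h_{2r}=\pi^r\gamma.$$

To prove $\gamma\neq1$ it suffices to show that $\bar Y\ne0$. By Lemma 9, the spaces $H_i^-=\operatorname{im}\bar f_i^*$ and $H_i^+=\operatorname{im}\bar f_{i+1}$ are tangent hyperplanes of $h_i$, and they are distinct for $0<i<2r$. Choose $v_{2r}\notin H_{2r}^-$, and define $v_{i-1}=\bar f_i\bar h_iv_i$.

Suppose $v_i\notin H_i^-$. By (3), $H_i^-=\ker(\bar h_{i-1}\bar f_i\bar h_i)$, so $v_{i-1}$ is not in the radical of $\bar h_{i-1}$. Also $v_{i-1}\in H_{i-1}^+$ and $\bar f_i^*\bar h_{i-1}v_{i-1}=0$. Thus $v_{i-1}$ is isotropic and $H_{i-1}^+=v_{i-1}^\perp$. Distinct isotropic points are not orthogonal, so $v_{i-1}\notin H_{i-1}^-$ when $i>1$. By downward induction, $\bar Yv_{2r}=v_0\ne0$.

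For the second assertion, let $k=\operatorname{ord}(\gamma-1)$. The edge relations give $g_1^*h_0g_1=\pi h_1^{-1}=g_2^*h_2g_2$, and so on along the walk. Hence $\gamma^*h_0\gamma=h_0$, that is,
$$\gamma^*-1=-h_0\gamma^{-1}(\gamma-1)h_0^{-1}.$$
Since $\operatorname{ord}\gamma=0$, we get $\operatorname{ord}(\gamma^*-1)=k$. Equivalently, $\deg(\gamma-1)=-k$.

Next we write $\gamma=ab^{-1}$ with $a,b\in\mathbb F_{q^4}[\tau]$ and $\deg b\le2r$. For any polynomial $f$ and any $g\in\mathcal G$, the three elements $f,f\tau,f\tau^2$ are right linearly dependent modulo $g\,\mathbb F_{q^4}[\tau]$. So $g^{-1}f=f'g'^{-1}$ for polynomials $f',g'$ with $\deg g'\le2$. Moving the $r$ inverses in $\gamma$ to the right in this way gives the required form.

Now $a-b=(\gamma-1)b$ is nonzero, has order at least $k$, and has degree at most $2r-k$. Therefore $k\le r$. ∎

*Proof of Theorem 2.* Let $U$ be the multiplicative group of skew polynomials with constant term $1$, taken modulo $\tau^j$. It has order $q^{4(j-1)}$.

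Take a copy of $\mathcal H\times U$ on each side. For each base edge labelled $g$ from $h$ to $h'$, and each $u\in U$, join $(h,u)$ to $(h',ug)$. This graph is $(q^3+1)$-regular by Lemma 9. A cycle of length $2r$ projects to a closed walk as above with $\operatorname{ord}(\gamma-1)\ge j$. By Lemma 10, $r\ge j$, so the girth is at least $2j$.

We take one connected component and count its vertices. For an edge label $g$, the polynomial $\operatorname{Nrd}g$ divides $\pi^4$, has degree $2$, and has constant term $1$. So $\operatorname{Nrd}g=t\pi$. Likewise $\operatorname{Nrd}g^*=t^{-1}\pi$. Hence $\operatorname{Nrd}h\cdot\operatorname{Nrd}h'=\pi^2$ along every edge, and $\operatorname{Nrd}h$ is constant on each side of the component.

Write $h=a\tau+b+\tau^{-1}a$ with $a,b\in\mathbb F_{q^4}$, and put $Q=1+q+q^2+q^3$. The matrix defining $\operatorname{Nrd}h$ is cyclic tridiagonal, with the conjugates of $b$ on its diagonal. The coefficient of $t$ in its determinant is $-a^Q$. For fixed $a$, the constant coefficient is a monic polynomial of degree $Q$ in $b$. So at most $Q^2=O(q^6)$ values of $h$ occur on each side.

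Finally, suppose $\operatorname{ord}f\ge j$. After conjugation by $\operatorname{diag}(1,t^{1/4},t^{2/4},t^{3/4})$, every entry of the matrix of $f$ has $t$-order at least $j/4$. So $\operatorname{Nrd}(1+f)\equiv1\pmod{t^{\lceil j/4\rceil}}$. Thus $\operatorname{Nrd}$ induces a homomorphism from $U$ to the group $1+t\mathbb F_q[t]$ modulo $t^{\lceil j/4\rceil}$. It is onto, because taking fourth powers permutes this group of odd order.

All edge labels have the same norm, so the image of $u$ is constant on each side of the component. At most $q^{4(j-1)-\lceil j/4\rceil+1}$ values of $u$ therefore occur on each side. Multiplying the two counts gives the stated bound. The graph can be constructed by enumeration in time polynomial in $q^j$. ∎

## 4 The lower bound

In this section we prove Theorem 3. We start from the 2-SAT description and the forcing idea of [8], and study walks of implications. Either walks spread quickly, so that the memory is large, or many of them run in parallel pairs. In the second case, three such walks with common ends yield a set that cannot be stored.

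Put
$$k=\lfloor n/4\rfloor-1,\quad T=\lfloor k/7\rfloor,\quad r=\lfloor2T/5\rfloor,\quad J=k+T,\quad L=2k+r.$$
Then $4k+4\le n$, $\;3J+4T+4\le n$, and $L+1\ge(18n-131)/35$.

*Preliminaries.* Take a scheme with $s$ bits. By also storing complements and the two constants, we may assume that it has three arrays $A,B,C$ of at most $\sigma=2s+2$ bits each. The query $x$ returns $B[b(x)]$ if $A[a(x)]=0$, and $C[c(x)]$ otherwise.

Let $d=\lfloor m/(12\sigma)\rfloor$. We may assume $d\ge m^{1/(L+1)}$, since otherwise we are done. It suffices to prove
$$m/d=\Omega(d^L),\tag{4}$$
as this gives $s=\Omega(m^{1-1/(L+1)})$.

We colour some elements GREEN or RED and store the set of GREEN elements. No colouring with at most $n$ GREEN elements can impose contradictory conditions on the memory.

Call two elements *twins* if they have the same $b$ and the same $c$. Twins of different colours must read different bits in $A$.

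**Lemma 11.** *If at least $m/3$ elements lie in twin classes of size more than $\sqrt d$, then (4) holds.*

*Proof.* View these elements as the edges of a bipartite multigraph between the locations of $A$ and the large classes. Repeatedly delete locations of degree less than $d$ and classes of degree less than $\sqrt d/12$. This removes at most $m/6$ edges.

Suppose a cycle passes through at most $n$ classes. At any of them, one GREEN element can force the two adjacent bits of $A$ to differ. It can instead force them to agree: colour both cycle edges RED and a third twin GREEN. Imposing an odd number of disagreements gives a contradiction.

So there is no such cycle, and a breadth first search finds $\Omega(d^{\frac32\lfloor n/2\rfloor})$ locations of $A$. ∎

We may therefore fix a set $U$ of at least $m/6$ elements satisfying one of the following conditions. For the second, omit one element from each class whose size is between $2$ and $\sqrt d$.

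- **(I)** No two elements of $U$ are twins.
- **(II)** Every element of $U$ has a twin outside $U$, and every twin class meets $U$ in at most $\sqrt d$ elements.

For each location, split the elements of $U$ that use it into *blocks* of size $d$, with at most one smaller block. Blocks have type $a$, $b$ or $c$, and there are at most $2m/d$ of each type. The *value* of a block is the bit at its location. Number the elements of each block by *indices* from $[d]$.

**Definition 12 (Walk).** A *walk* is a sequence of elements $x_i\in U$, where the *position* $i$ ranges over an interval of integers. The elements $x_{i-1}$ and $x_i$ lie in a common block of type $a$, $b$ or $c$, according as $i\equiv0,1,2\pmod3$. The same rule for types defines the *first block* of the walk (before its first element) and the *last block* (after its last element). Positions $3h,3h+1,3h+2$ form *triple* $h$.

The *standard colouring* of a triple is RED, GREEN, RED. For its four successive blocks, of types $a,b,c,a$, it gives the implications
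$$A=0\ \Rightarrow\ B=0\ \Rightarrow\ C=1\ \Rightarrow\ A=0.$$
The *flipped* colouring GREEN, RED, GREEN gives
$$A=0\ \Rightarrow\ B=1\ \Rightarrow\ C=0\ \Rightarrow\ A=0.$$
Each single implication uses only the element between its two blocks. So, by flipping an incomplete triple at an end of a walk, we can choose which value of a $b$- or $c$-block starts or ends the chain of implications. Either colouring of an incomplete triple has at most one GREEN element.

**Definition 13 (Loop).** A *loop* is a pair of walks on the same interval, meeting at most $k$ triples, with the same first block, the same last block, and all elements distinct. In case (I), it is *harmless* if both end blocks have type $a$. In case (II), it is *harmless* if the interval is a single position $i\equiv1\pmod 3$.

**Lemma 14.** *We can delete elements of $U$ so that $\Omega(m)$ remain, every nonempty block retains at least $d/100$ elements, and every remaining loop is harmless.*

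*Proof.* We first show that any other loop, together with at most one spare element, can force some location of $B$ or $C$ to whichever value we choose. This uses at most $2k+2$ GREEN elements.

Suppose neither end block has type $a$. In case (I) there are no twins, and in case (II) the loop is not harmless, so it meets at least two triples. Its two ends can therefore be flipped independently. We can make either chosen value of the first block imply opposite values of the last block along the two walks. This excludes the chosen value.

Suppose exactly one end block has type $a$. Colour the two walks oppositely at the other end. This forces the $a$-block to $1$ if it is first, and to $0$ if it is last.

In case (II), suppose both end blocks have type $a$. Use the standard colouring, but make the initial element $x$ of one walk GREEN, and make its twin $x'\notin U$ RED. If $A[a(x)]=0$, the other walk forces the last block to $0$. If $A[a(x)]=1$, then $C[c(x)]=1$, so $A[a(x')]=0$ and $B[b(x)]=0$. The rest of the walk through $x$ again forces the last block to $0$.

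In the last two situations, take a spare element from the forced $a$-block. Its colour then sets a location of $B$ or $C$ at will.

Choose a maximal family of such configurations that are disjoint within $U$. Elements outside $U$ are only ever coloured RED. Two configurations controlling the same location would give a contradiction with at most $4k+4\le n$ GREEN elements. So there are at most $2\sigma$ of them, and we delete their $O(\sigma)=o(m)$ elements.

Then repeatedly delete all elements of any block with fewer than $d/100$ elements left. This removes at most $6m/100$ elements. Any surviving loop has spare elements available, so it is harmless by maximality. ∎

Assign each remaining element a random position in $[-3k,3J+3k)$. By the Chernoff bound, we may fix an assignment in which every nonempty block has $\Omega(d)$ elements of each position. From now on, each element may be used only at its own position. A walk can then be extended by one element in $\Theta(d)$ ways in either direction.

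Given two walks on the same interval with the same end blocks, call a maximal interval on which they differ a *run*. By Lemma 14,
$$\text{every run that meets at most $k$ triples is a harmless loop.}\tag{5}$$

In case (II), a nonempty $a$-block starts $\Omega(d^{3k})$ walks of $k$ triples. By (5), at most $d^{k/2}$ of them share a last block. Since $5k/2\ge L$, this proves (4). From now on we assume (I).

Call triples $0,\dots,T-1$ the *left zone*, triples $T,\dots,k-1$ the *middle*, and triples $k,\dots,J-1$ the *right zone*. A walk across a zone has an *inner* $a$-block, next to the middle, and an *outer* one. The two zones are symmetric under reversing walks, exchanging $B$ and $C$, and complementing $A$.

**Lemma 15.** *If walks across a zone join some inner block to at least $d^{2T+r}$ outer blocks, then (4) holds.*

*Proof.* By symmetry, consider the right zone. Fix one walk to each outer block, and extend it by $k-T$ triples in all $\Omega(d^{3(k-T)})$ ways. For each added triple, record the index of its last element in its $a$-block. Some record is shared by $\Omega(d^{2k+r})$ walks.

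Suppose two of them have the same last block. By (5), every run ends at an $a$-block. The record prevents a run from ending with an added triple. So the two walks agree on the added triples, have the same outer block, and are equal. Hence there are $\Omega(d^L)$ blocks. ∎

We may now assume that every inner block is joined to fewer than $d^{2T+r}$ outer blocks. By Cauchy–Schwarz, each nonempty inner block has $\Omega(d^{4T-r})$ ordered pairs of walks across the zone with the same outer block. Call the two walks of a pair the *main* walk and the *companion*. By (5), on each triple they either coincide (the triple is *shared*) or differ at all three positions.

The *entry index* of a triple is the index, in its $a$-block, of its first element. In the right zone we use its last element instead. By (5), a walk across a zone is determined by its end blocks and its entry indices.

It follows that each main walk has $O(d^{T-r-1})$ companions sharing more than $r$ triples with it. This accounts for only $O(d^{4T-r-1})$ pairs, and we discard them.

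A *double walk* is a walk across the middle, together with a surviving pair attached at each end. The number of double walks is
$$\Omega\big((m/d)\,d^{3(J-2T)}\,d^{2(4T-r)}\big)=\Omega\big((m/d)\,d^{3J+2T-2r}\big).$$

Mark every element $0$ or $1$ at random. Keep the double walks in which, on all unshared triples, the main elements are marked $0$ and the companion elements are marked $1$. For some marking, a constant fraction is kept.

The *signature* of a double walk records:

- its two outer blocks and its set of shared triples;
- the entry indices of all triples, in the middle, in the main walks and in the companions;
- for each shared triple, the indices of its other two elements, in the $b$- or $c$-blocks through which they are reached from the outer end.

At most $2r$ triples are shared. So there are $O\big((m/d)^2d^{J+2T+2r}\big)$ signatures.

**Lemma 16.** *No three kept double walks have the same signature.*

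Comparing the two counts, Lemma 16 gives $m/d=\Omega(d^{2J-4r})$. Since $5r\le2T$, we have $2J-4r\ge L$. This proves (4), and hence Theorem 3.

*Proof of Lemma 16.* First compare two distinct double walks with the same signature. In each zone choose either the main walks or the companions, making the same choice in both double walks. This gives two ordinary walks of $J$ triples with the same end blocks.

Because the entry indices agree, a run can start at an $a$-block only in the right zone. It can end at an $a$-block only before the right zone. So no run is harmless.

By (5), every run meets more than $k=J-T$ triples. It therefore meets both zones and covers the middle. The two middles cannot agree, since then there would be no run for any choice, and the double walks would be equal.

Thus, for every choice, there is exactly one run. It starts in the left zone and ends in the right zone, in both cases at a block of type $b$ or $c$. The additional indices in the signature prevent it from starting or ending in a shared triple.

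Now take three double walks with the same signature. Let $\xi_i$ and $\xi_i'$ be the left and right inner blocks of the $i$-th one. Start with the standard colouring on the three middles and the six main walks. The middles give
$$\xi_i=0\ \Rightarrow\ \xi_i'=0.\tag{6}$$

In the left zone, consider the first position at which the three main walks are not all equal. One of them, say the first, differs there from both others. Flip it from that position to the end of the triple. The common block before this position has type $b$ or $c$. One of its values implies $\xi_1=0$, and the other implies $\xi_2=\xi_3=0$.

Next give the second and third companions the standard colouring. Flip the third from the position where these two first differ to the end of that triple. One value of the common block before that position implies $\xi_2=0$, and the other implies $\xi_3=0$. Together with the previous paragraph, this shows that at least two of $\xi_1,\xi_2,\xi_3$ have value $0$.

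These colours are consistent. Each element occurs at only one position. Walks of the same kind stay different throughout the zone once they have separated. Both flips lie in unshared triples, where the marking separates main elements from companion elements.

The mirror image of this colouring, with its own numbering of the three double walks, applies in the right zone. It shows that at most one of $\xi_1',\xi_2',\xi_3'$ has value $0$. This contradicts (6).

The standard colouring uses at most $3J+4T$ GREEN elements, and each of the four flips adds at most one. The total is at most $n$, so the scheme fails to store a set of permitted size. ∎

## References

[1] N. Alon and U. Feige. On the power of two, three and four probes. *SODA 2009*, 346–354.

[2] C. T. Benson. Minimal regular graphs of girths eight and twelve. *Canad. J. Math.* 18 (1966), 1091–1094.

[3] H. Buhrman, P. B. Miltersen, J. Radhakrishnan and S. Venkatesh. Are bitvectors optimal? *SIAM J. Comput.* 31 (2002), 1723–1744.

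[4] D. I. Cartwright and T. Steger. A family of $\tilde A_n$-groups. *Israel J. Math.* 103 (1998), 125–140.

[5] S. Dhamapurkar, M. Garg, M. Paraashar and J. Radhakrishnan. Optimal compression with quantum retrieval. arXiv:2610.06702.

[6] S. S. Dhamapurkar, S. V. Pawar and J. Radhakrishnan. Set membership with two classical and quantum bit probes. *ICALP 2022*, LIPIcs 229, 52:1–52:19; arXiv:2112.14954.

[7] Double Agent. Construction of explicit high-girth graphs, 2026. Cited from [10].

[8] M. Garg and J. Radhakrishnan. Set membership with a few bit probes. *SODA 2015*; arXiv:1504.02035.

[9] N. Jacobson. *Finite-Dimensional Division Algebras over Fields.* Springer, 1996.

[10] A. Kadria and L. Roditty. A tight space lower bound for pivot-based distance oracles. arXiv:2610.29624.

[11] F. Lazebnik, V. A. Ustimenko and A. J. Woldar. A new series of dense graphs of high girth. *Bull. Amer. Math. Soc.* 32 (1995), 73–79.

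[12] A. Lubotzky, R. Phillips and P. Sarnak. Ramanujan graphs. *Combinatorica* 8 (1988), 261–277.

[13] G. A. Margulis. Explicit group-theoretical constructions of combinatorial schemes and their application to the design of expanders and concentrators. *Problems Inform. Transmission* 24 (1988), 39–46.

[14] M. Morgenstern. Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$. *J. Combin. Theory Ser. B* 62 (1994), 44–62.
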